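\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{{\bf E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\df}{\stackrel{\Delta}{=}}

\begin{document}

\title{A Short Proof that Conditional Markov Sources Achieve the Upper Bounds
on the Capacities of Noncontrollable Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Kav\v{c}i\'{c} and Ma bounded the capacities of a noncontrollable
finite-state channel~(FSC) by a supremum of directed information rates. The
source sees the outputs and the states with delay $u$, and the state with delay
$v\geq u$ is counted as an input. Their main theorem states that the supremum is
achieved by a $v$-th order conditional Markov source that uses the past outputs
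only through an {\em a posteriori} probability vector. In this paper, we give a
short proof. One Bellman inequality, valid for all sources, replaces the two
successive reductions of the original proof, and one entropy inequality carries
the result to the infinite horizon. The proof exhibits an optimal source and
needs no compactness, continuity or mixing. The original paper has two
expressions for the rate and treats them as equal. For the finite-window
expression, which its proofs and computations use, we prove the theorem for all
$0\leq u\leq v$. For the full-history expression, we prove the theorem when
$u=v$ and show that it is false for every $u<v$. The capacity bounds remain
valid in all cases.
\end{abstract}

\section{Introduction}\label{sec1}

\IEEEPARstart{T}{he} capacity of a channel with memory is, as a rule, known only
as the limit of a sequence of optimization problems. Without feedback, the
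quantity to be optimized is the mutual information~\cite{Gallager68}. With
feedback, it is the {\em directed information} of
Massey~\cite{Massey90,Tatikonda09,Permuter09}. In both cases the number of
parameters grows exponentially with the block length. It is therefore useful to
know that a small class of sources is enough.

For finite-state channels~(FSCs), results of this kind lead to dynamic
programming. Tatikonda and Mitter~\cite{Tatikonda09} developed such a framework
for Markov channels. Yang, Kav\v{c}i\'{c} and Tatikonda~\cite{Yang05} treated
finite-state machine channels, and Permuter {\em et~al.}~\cite{Permuter08}
treated unifilar channels. Huleihel {\em et~al.}~\cite{Huleihel24} reduced
delayed feedback to instantaneous feedback by enlarging the state. Charalambous
and Kourtellaris~\cite{Charalambous16} obtained the structure of optimal
finite-horizon sources from stochastic control and variational equalities. For
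a recent survey, see~\cite{Tsur26}.

In this paper, we consider {\em noncontrollable} FSCs, whose state process is
not affected by the input. Huang, Kav\v{c}i\'{c} and Ma~\cite{Huang12} bounded
their capacities by adjoining a delayed state to the input, and showed that the
bounds are achieved by conditional Markov sources driven by an
{\em a posteriori} probability vector~\cite[Theorems~3 and~4]{Huang12}. Their
proof, the only one known to us, has two stages, as in~\cite{Yang05}. The first
stage replaces an arbitrary source by a Markov source and verifies that certain
marginal distributions are preserved. The second stage compares the
continuations of output histories that have the same {\em a posteriori} vector.
That comparison is made on a finite horizon, and the passage to the limit
inferior in the definition of the rate is left implicit.

Our objective is a shorter proof that includes this passage. Firstly, we observe
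that the recursion for the {\em a posteriori} vector holds for {\em every}
source, Markov or not. A single telescoping sum then does the work of both
stages. Secondly, we observe that any source can be started afresh at any time
at a cost of at most $\log|\cS|$ bits, where $\cS$ is the state alphabet. The
restarted source serves only as a competitor in the telescoping sum, so we never
have to compare different initial states or to study the long-run behavior of
the {\em a posteriori} vector. The tools themselves are classical. Backward
recursion on a posterior distribution is standard in stochastic
control~\cite{Striebel65,Bertsekas05}. Concatenation of blocks with a
$\log|\cS|$ penalty goes back to Gallager~\cite{Gallager68}, and is used to
exchange a limit and a supremum in~\cite{Permuter08}
and~\cite[Appendix~A]{Huang12}. What we contribute is the way they are combined.

The statement also needs a correction. The rate is introduced
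in~\cite[Definition~1]{Huang12} with the full history of inputs and delayed
states. It is then identified with a finite-window
expression~\cite[Theorem~2]{Huang12}, on which all the later proofs and the
algorithm are based. The two expressions agree when $u=v$, but not in general
when $u<v$. We prove the main theorem for the finite-window expression and all
$u\leq v$, and we show that for $u<v$ no proof is possible for the other
expression.

\textbf{Structure:} Section~\ref{sec2} fixes the channel model, and
Section~\ref{sec3} defines the rates and the sources. Section~\ref{sec4}
contains the main theorem and its entire proof. In Section~\ref{sec5}, we deduce
the capacity bounds and settle the full-history version. Section~\ref{sec6}
concludes the paper.

\textbf{Notation:} Capital letters are random variables, and lower-case letters
are their values. We write $X_i^j=(X_i,\ldots,X_j)$ and $X^j=X_1^j$. Inputs and
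outputs with index below $1$, and states with index below $0$, are deleted from
any list in which they appear. Expectation is denoted by $\E$, and logarithms
are to base $2$.

\section{Channel Model}\label{sec2}

The input $X_t$, the output $Y_t$ and the state $S_t$ take values in finite sets
$\mathcal{X}$, $\mathcal{Y}$ and $\cS$. A noncontrollable FSC is given by a
time-invariant kernel
\begin{equation*}
 K(y_t,s_t|x_t,s_{t-1})=\Pr(y_t|x_t,s_{t-1})\Pr(s_t|s_{t-1}).
\end{equation*}
As in~\cite{Huang12}, the channel is indecomposable, and $S_0$ has the
stationary distribution $\pi$ of the state chain.

For $u,v\geq0$, let $\cP(u,v)$ be the set of sources with $u$-delayed feedback
and $v$-delayed state information. Such a source $P$ is a sequence of
conditional distributions $P_t$, and it induces the joint distribution
\begin{equation}\label{joint}
 \Pr(x^N,s_0^N,y^N)=\pi(s_0)\prod_{\tau=1}^N
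 P_\tau(x_\tau|x^{\tau-1},s_0^{\tau-v-1},y^{\tau-u-1})\,
 K(y_\tau,s_\tau|x_\tau,s_{\tau-1}).
\end{equation}

{\bf Remark:} Whatever the source, every $S_t$ has distribution $\pi$. The proof
of the main theorem uses this fact, but not indecomposability.

\section{Channel Capacities and Upper Bounds}\label{sec3}

\subsection{Channel Capacities}

The directed information is
$I(X^N\rightarrow Y^N)\df\sum_{t=1}^N I(X^t;Y_t|Y^{t-1})$. For the channels of
Section~\ref{sec2}, the feedforward capacity and the feedback capacity
are~\cite{Gallager68,Permuter09}
\begin{equation}\label{cap}
 C=\lim_{N\rightarrow\infty}\frac1N\sup_{\{\Pr(x_t|x^{t-1})\}}
   I(X^N\rightarrow Y^N),\qquad
 C^{fb}=\lim_{N\rightarrow\infty}\frac1N\sup_{\{\Pr(x_t|x^{t-1},y^{t-1})\}}
   I(X^N\rightarrow Y^N).
\end{equation}
These formulae are needed only for Theorem~\ref{ThemCap}.

\subsection{Rates and Sources}

From now on, $0\leq u\leq v$ are fixed.

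\begin{definition}\label{defRate}
Let $B_t\df(X_{t-v}^t,S_{t-v-1})$, and let
\begin{equation*}
 r_t\df I(B_t;Y_t|Y^{t-1}),\qquad
 \bar r_t\df I(X^t,S_0^{t-v-1};Y_t|Y^{t-1}).
\end{equation*}
The {\em finite-window rate} and the {\em full-history rate} of a source are,
respectively,
\begin{equation*}
 \cI_v\df\liminf_{N\rightarrow\infty}\frac1N\sum_{t=1}^N r_t,\qquad
 \bar{\cI}_v\df\liminf_{N\rightarrow\infty}\frac1N\sum_{t=1}^N\bar r_t.
\end{equation*}
We write $r_t(P)$ and $\cI_v(P)$ when the source must be named, and we set
\begin{equation*}
 \cI^*(u,v)\df\sup_{P\in\cP(u,u)}\cI_v(P),\qquad
 R_n\df\sup_{P\in\cP(u,u)}\sum_{t=1}^n r_t(P).
\end{equation*}
\end{definition}

\begin{definition}\label{defSource}
Let $W_t\df(X_{t-v+1}^t,S_{t-v}^{t-u})$. The {\em a posteriori probability
vector} $A_t$ is the conditional distribution of $W_t$ given $Y^{t-u}$. On
output histories of probability zero, it is set to a fixed vector. A source in
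$\cP(u,u)$ belongs to
\begin{itemize}
\item $\cP_v(u,u)$, the set of {\em $v$-th order conditional Markov sources}, if
each $P_t$ depends on the past only through $(W_{t-1},Y^{t-u-1})$;
\item $\cP'_v(u,u)$ if each $P_t$ depends on the past only through
$(W_{t-1},A_{t-1})$.
\end{itemize}
\end{definition}

These are the classes of~\cite{Huang12}, and
$\cP'_v(u,u)\subseteq\cP_v(u,u)\subseteq\cP(u,u)$. Clearly $r_t\leq\bar r_t$.
Equality holds if the source sees no state more recent than $S_{t-v-1}$.

\begin{proposition}\label{PropWindow}
For a source in $\cP(0,v)$, we have $r_t=\bar r_t$ for all $t$.
\end{proposition}

\begin{IEEEproof}
For $t\leq v$ the two definitions coincide. Let $t>v$, and take $N=t$
in~(\ref{joint}). The variables $s_{t-v}^t$ and $y_t$ occur only in
$\prod_{\tau=t-v}^tK(y_\tau,s_\tau|x_\tau,s_{\tau-1})$. Their conditional
distribution given $(x^t,s_0^{t-v-1},y^{t-1})$ is thus proportional to this
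product, which involves the conditioning variables only through
$(x_{t-v}^t,s_{t-v-1},y^{t-1})$. Hence
$H(Y_t|X^t,S_0^{t-v-1},Y^{t-1})=H(Y_t|B_t,Y^{t-1})$.
\end{IEEEproof}

\section{The Main Theorem for Upper Bounds}\label{sec4}

\subsection{Two Propositions}

Let $\alpha$ be a probability vector on $\mathcal{X}^v\times\cS^{v-u+1}$, and
let $p=\{p(x|w)\}$ be a stochastic matrix from this set to $\mathcal{X}$. To the
pair $(\alpha,p)$ we attach the distribution
\begin{equation}\label{local}
 \alpha(w_{t-1})\,p(x_t|w_{t-1})
 \prod_{\tau=t-u}^{t}K(y_\tau,s_\tau|x_\tau,s_{\tau-1})
\end{equation}
of the tuple $(W_{t-1},X_t,S_{t-u}^t,Y_{t-u}^t)$. It is well defined because
$u\leq v$, so that $x_{t-u}^{t-1}$ and $s_{t-u-1}$ are entries of $w_{t-1}$. The
index $t$ is only a label here. Both $B_t$ and $W_t$ are functions of the tuple.
Under~(\ref{local}), let $g(\alpha,p)\df I(B_t;Y_t|Y_{t-u}^{t-1})$, and let
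$\alpha'$ be the conditional distribution of $W_t$ given $Y_{t-u}$, a random
vector with at most $|\mathcal{Y}|$ values. For a real function $V$ of
probability vectors, put
\begin{equation*}
 L_pV(\alpha)\df g(\alpha,p)+\E[V(\alpha')].
\end{equation*}

\begin{proposition}\label{PropStep}
Take any source in $\cP(u,u)$ and any $t>v$. Let ${\rm p}_t$ be the random
matrix with entries $\Pr(X_t=x|W_{t-1}=w,Y^{t-u-1})$, where rows of conditional
probability zero are chosen arbitrarily. Then, for every $V$,
\begin{equation}\label{step}
 r_t+\E[V(A_t)]=\E\left[L_{{\rm p}_t}V(A_{t-1})\right].
\end{equation}
\end{proposition}

\begin{IEEEproof}
In the joint distribution~(\ref{joint}) of such a source with $N=t$, the
variables $s_{t-u}^t$ and $y_{t-u}^t$ occur only in the last $u+1$ channel
factors, whose product sums to one over these variables. That product is
therefore their conditional distribution given $(x^t,s_0^{t-u-1},y^{t-u-1})$,
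and it involves the conditioning variables only through $(w_{t-1},x_t)$. So,
given $Y^{t-u-1}$, the tuple has the distribution~(\ref{local}) with
$\alpha=A_{t-1}$ and $p={\rm p}_t$. It follows that
$r_t=\E[g(A_{t-1},{\rm p}_t)]$ and that $A_t$ is the corresponding vector
$\alpha'$. This gives~(\ref{step}).
\end{IEEEproof}

\begin{proposition}\label{PropRestart}
Let $P,Q\in\cP(u,u)$ and $T\geq0$. There is a source $Q'\in\cP(u,u)$ that agrees
with $Q$ up to time $T$ and satisfies, for all $n$,
\begin{equation*}
 \sum_{t=T+1}^{T+n}r_t(Q')\geq\sum_{t=1}^n r_t(P)-\log|\cS|.
\end{equation*}
\end{proposition}

\begin{IEEEproof}
After time $T$, let $Q'$ apply $P$ to the shifted variables
$\tilde X_t=X_{T+t}$, $\tilde Y_t=Y_{T+t}$ $(t\geq1)$ and $\tilde S_t=S_{T+t}$
$(t\geq0)$. By~(\ref{joint}), the shifted process depends on $(X^T,S_0^T,Y^T)$
only through $S_T$, so $I(Y^T;\tilde Y^n)\leq\log|\cS|$. Since $S_T$ has
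distribution $\pi$, the shifted process has the distribution induced by $P$. Its
window $\tilde B_t$ is part of $B_{T+t}$. Therefore,
\begin{align*}
 \sum_{t=T+1}^{T+n}r_t(Q')
 &=H(\tilde Y^n|Y^T)-\sum_{t=1}^nH(\tilde Y_t|B_{T+t},Y^T,\tilde Y^{t-1})\\
 &\geq H(\tilde Y^n)-\log|\cS|
   -\sum_{t=1}^nH(\tilde Y_t|\tilde B_t,\tilde Y^{t-1})
 =\sum_{t=1}^nr_t(P)-\log|\cS|.
\end{align*}
\end{IEEEproof}

\subsection{An Optimal Source}

\begin{theorem}\label{ThemMain}
Let $0\leq u\leq v$. There is a source $Q\in\cP'_v(u,u)$ such that
\begin{equation*}
 \cI_v(Q)=\cI^*(u,v)=\liminf_{n\rightarrow\infty}\frac{R_n}{n}.
\end{equation*}
In particular, $\cI_v$ has the same supremum over $\cP'_v(u,u)$, $\cP_v(u,u)$
and $\cP(u,u)$.
\end{theorem}

\begin{IEEEproof}
Let $V_0=0$ and $V_k(\alpha)=\sup_pL_pV_{k-1}(\alpha)$, so that
$0\leq V_k\leq k\log|\mathcal{Y}|$. For each $k\geq1$ and each $\alpha$, choose
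a matrix $p_k(\alpha)$ that comes within $2^{-k}$ of this supremum.

The source $Q$ sends a fixed letter at times $t\leq v$. The remaining times are
cut into consecutive blocks of lengths $1,2,3,\ldots$. At a time $t$ when $k$
steps of the current block are left, counting step $t$, the input $X_t$ is drawn
from row $W_{t-1}$ of the matrix $p_k(A_{t-1})$. As $A_{t-1}$ is computed from
$Q_1,\ldots,Q_{t-1}$, this defines a source in $\cP'_v(u,u)$ recursively.

Consider the block $T+1,\ldots,T+n$, and put $k=T+n-t+1$.
Proposition~\ref{PropStep} with $V=V_{k-1}$ shows that every source in
$\cP(u,u)$ satisfies the Bellman inequality
\begin{equation}\label{bellman}
 r_t\leq\E[V_k(A_{t-1})]-\E[V_{k-1}(A_t)],
\end{equation}
and that for $Q$ the two sides differ by at most $2^{-k}$. Summed over the
block, the right-hand side telescopes to $\E[V_n(A_T)]$, which depends only on
the source up to time $T$. Hence, for any $P\in\cP(u,u)$ and the source $Q'$ of
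Proposition~\ref{PropRestart},
\begin{equation*}
 1+\sum_{t=T+1}^{T+n}r_t(Q)\;\geq\;\E[V_n(A_T)]
 \;\geq\;\sum_{t=T+1}^{T+n}r_t(Q')
 \;\geq\;\sum_{t=1}^nr_t(P)-\log|\cS|.
\end{equation*}
Taking the supremum over $P$, we see that the sum of $r_t(Q)$ over the block of
length $n$ is at least $R_n-\log|\cS|-1$.

Let $\rho=\liminf R_n/n$ and $\varepsilon>0$. For all large $n$, the block of
length $n$ contributes at least $(\rho-\varepsilon)n$. All the terms $r_t$ are
nonnegative, and only $O(\sqrt N)$ of the first $N$ times lie outside completed
blocks. Thus $\cI_v(Q)\geq\rho-\varepsilon$, and so $\cI_v(Q)\geq\rho$. On the
other hand, $\cI_v(P)\leq\rho$ for every $P\in\cP(u,u)$ by the definition of
$R_n$.
\end{IEEEproof}

{\bf Remark:} For a source in $\cP'_v(u,u)$, the matrix ${\rm p}_t$ can be taken
to be a function of $A_{t-1}$. Proposition~\ref{PropStep} and
Theorem~\ref{ThemMain} therefore identify $\cI^*(u,v)$ with the optimal average
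reward of the control problem with state $\alpha$, action $p$ and reward $g$.
This is the formulation of~\cite[Section~V]{Huang12}, whose numerical solution
is not discussed here.

{\bf Remark:} For $v\geq1$, the proof also covers the run-length constraint in
the example of~\cite{Huang12}, which forbids two consecutive ones. Allow only
sources and matrices $p$ that respect the constraint, take $0$ as the fixed
letter, and let $Q'$ send one $0$ before it restarts. The only change in the
estimate is that $R_n$ becomes $R_{n-1}$.

\section{Capacity Bounds and the Full-History Rate}\label{sec5}

We first record that the finite-window rate bounds the capacities, and that
nothing is lost by using it when $u=v$.

\begin{theorem}\label{ThemCap}
For $0\leq u\leq v$, we have $C\leq\cI^*(u,v)$ and $C^{fb}\leq\cI^*(0,v)$.
Moreover, if $u=v$, then Theorem~\ref{ThemMain} holds with $\bar{\cI}_v$ in
place of $\cI_v$.
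\end{theorem}

\begin{IEEEproof}
The sources in~(\ref{cap}) use no state information, so they lie in $\cP(0,v)$.
They also lie in $\cP(u,u)$, where we take $u=0$ in the case of feedback. By
Proposition~\ref{PropWindow},
\begin{equation*}
 I(X^N\rightarrow Y^N)\leq\sum_{t=1}^N\bar r_t=\sum_{t=1}^Nr_t\leq R_N.
\end{equation*}
The bounds now follow from~(\ref{cap}) and Theorem~\ref{ThemMain}. The last
assertion follows from Proposition~\ref{PropWindow}, since
$\cP(v,v)\subseteq\cP(0,v)$.
\end{IEEEproof}

When $u<v$, the input $X_t$ may depend on states more recent than $S_{t-v-1}$.
It can then encode them with a key taken from the distant past, which the full
history contains and the window does not. The next theorem shows that this
changes the supremum.

\begin{theorem}\label{ThemCounter}
For every $0\leq u<v$, there is a stationary indecomposable noncontrollable FSC
with binary input and output for which
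\begin{equation*}
 \sup_{\cP_v(u,u)}\bar{\cI}_v<\sup_{\cP(u,u)}\bar{\cI}_v=1.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For this channel, Theorem~\ref{ThemMain} and $\cI_v\leq\bar{\cI}_v$ give
$\cI^*(u,v)<1$. So the identity $\cI_v=\bar{\cI}_v$ of~\cite[Theorem~2]{Huang12}
does not extend to all of $\cP(u,u)$, and for $u<v$, Theorems~3 and~4
of~\cite{Huang12} must be read as statements about $\cI_v$. This does not affect
the quantity that is computed in~\cite{Huang12}, which is $\cI^*(u,v)$.

\section{Conclusion}\label{sec6}

The optimality of conditional Markov sources driven by the {\em a posteriori}
vector has been derived from one Bellman inequality and one restart inequality.
The argument applies directly to arbitrary sources and produces a source that
attains the supremum on the infinite horizon. The result holds for the
finite-window rate whenever $u\leq v$, and this rate bounds the capacities. For
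the full-history rate, it holds for all channels if and only if $u=v$.

\appendix[Proof of Theorem~\ref{ThemCounter}]

\begin{IEEEproof}
Put $\theta=1/(4v)$ and $d=v-u\geq1$. Let $E_1,E_2,\ldots$ be independent binary
strings. Each is empty with probability $1-\theta$, and is otherwise uniform on
$\{0,1\}^{5v}$. Let $Z_t=1$ if $E_t$ is nonempty and $Z_t=0$ otherwise. The
channel is
\begin{equation*}
 S_t=(E_{t+1},\ldots,E_{t+u+1}),\qquad Y_t=X_t\oplus Z_t.
\end{equation*}
Here $Z_t$ is a function of $S_{t-1}$. The state is a shift register of
independent symbols, so the channel is stationary, indecomposable and
noncontrollable. For $t>v$, the list $S_0^{t-u-1}$ is equivalent to $E^t$, and
$S_0^{t-v-1}$ is equivalent to $E^{t-d}$. Since the output is binary,
$\bar r_t\leq1$ for every source.

First, we construct a source in $\cP(u,u)$ with $\bar{\cI}_v=1$. Let $X_t=0$ for
$t\leq v$. For $t>v$, let $\kappa_t$ be the $t$-th bit of the concatenation
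$E_1\cdots E_{t-d}$, or $0$ if there is no such bit, and send
$X_t=Z_t\oplus\kappa_t$. Then $Y_t=\kappa_t$ is a function of $S_0^{t-v-1}$.
Given $Z^t$, the bits of the concatenation are independent and uniform, and
$Y^{t-1}$ is determined by those in positions below $t$. Hence,
\begin{equation*}
 \bar r_t=H(Y_t|Y^{t-1})\geq H(Y_t|Y^{t-1},Z^t)
 =\Pr\left(5v(Z_1+\cdots+Z_{t-d})\geq t\right).
\end{equation*}
This tends to $1$ by the law of large numbers, because $5v\theta=5/4$.

Next, take any source in $\cP_v(u,u)$ and any $t>v$, and put
$D_t=E_{t-v}^{t-1}$. The window $W_{t-1}$ is equivalent to
$(X_{t-v}^{t-1},E_{t-v}^t)$. Since $X_\tau=Y_\tau\oplus Z_\tau$, it is a
function of $(D_t,E_t,Y^{t-1})$. Moreover, $E_t$ is independent of
$(X^{t-1},E^{t-1},Y^{t-1})$. So the distribution of $(X_t,Y_t)$ given the latter
triple depends only on $(D_t,Y^{t-1})$, and
\begin{equation}\label{markovbound}
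 \bar r_t\leq I(X^t,E^{t-1};Y_t|Y^{t-1})=I(D_t,X_t;Y_t|Y^{t-1}).
\end{equation}

Let $e$ be the list of $v$ empty strings. Let $\Gamma$ be the compact set of
distributions of $(D,X,Z)$, on the alphabet of $(D_t,X_t,Z_t)$, for which $Z$ is
independent of $D$, $\Pr(Z=1)=\theta$ and $\Pr(D=e)\geq2/3$. We claim that
$I(D,X;X\oplus Z)<1$ on $\Gamma$. Otherwise $Y=X\oplus Z$ is uniform and is a
function of $(D,X)$. On the event $D=e$, we then have $Y=f(X)$ for a map
$f:\{0,1\}\rightarrow\{0,1\}$. If $f$ is constant, then $Y$ takes one value with
probability at least $2/3$ and is not uniform. If $f$ is not constant, then
$Z=X\oplus f(X)$ is constant on this event, whereas $\Pr(Z=1|D=e)=\theta$. This
proves the claim. By continuity, there is a $\delta>0$ such that
$I(D,X;X\oplus Z)\leq1-\delta$ on $\Gamma$.

Finally, $\Pr(D_t\neq e)\leq v\theta=1/4$. By Markov's inequality, the event
$\Pr(D_t\neq e|Y^{t-1})\leq1/3$ has probability at least $1/4$. On this event,
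the conditional distribution of $(D_t,X_t,Z_t)$ given $Y^{t-1}$ lies in
$\Gamma$. Therefore~(\ref{markovbound}) gives $\bar r_t\leq1-\delta/4$ for all
$t>v$, and $\delta$ does not depend on the source.
\end{IEEEproof}

\end{document}
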